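\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Main}{Theorem}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\KK}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Unitary Langlands-Vogan Parameters]{A Short Proof of the Unitarity of
Certain Langlands-Vogan Parameters for $SO(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arthur predicted that twisting a tempered parameter by half the neutral element
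of a commuting $\mathfrak{sl}_2$-triple produces unitary representations. H.~He
proved a basic case for $SO(p,q)$, using Howe's correspondence and its explicit
description in equal rank. We give a short proof in which Howe's correspondence
is replaced by the restriction of polynomials from $SO(n)$ to $SO(2m+1)$. The
proof does not need He's hypothesis on minimal $K$-types.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G=SO(p,q)$ be the full real special orthogonal group and let
$K=S(O(p)O(q))$. Let $\sigma$ be an irreducible tempered representation of
$SO(p-d,q-d)$ and let $v\in\R^d$. Form the normalized induced representation
$$I(\sigma,v)=\Ind_{GL(1)^d\,SO(p-d,q-d)\,U}^{G}\
|\cdot|^{v_1}\otimes\dots\otimes|\cdot|^{v_d}\otimes\sigma .$$
We call a composition factor of $I(\sigma,v)$ a \emph{Langlands constituent} if
its exponent in the Langlands classification is conjugate to $v$. By a theorem
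of Vogan, every composition factor that contains a minimal $K$-type of
$I(\sigma,v)$ is a Langlands constituent (see \S\ref{lc}). We prove the
following case of Arthur's unitarity conjecture (\cite{ar}).

\begin{Main}\label{main}
Let $\check{\mathfrak g}=\mathfrak{so}(2d,\C)$ if $p+q$ is even and
$\check{\mathfrak g}=\mathfrak{sp}(2d,\C)$ if $p+q$ is odd. Suppose that
$\pm v_1,\dots,\pm v_d$ are the eigenvalues of the image of
$\diag(\frac12,-\frac12)$ under a homomorphism
$\mathfrak{sl}(2,\C)\to\check{\mathfrak g}$. Then, for every irreducible
tempered $\sigma$, all Langlands constituents of $I(\sigma,v)$ are unitary. In
particular, every irreducible subquotient containing a minimal $K$-type of
$I(\sigma,v)$ is unitary.
\end{Main}

This contains the main theorem of He (\cite{he}). There $\sigma$ is required to
have a minimal $K$-type of the form $(\xi,\eta,+)$, and the conclusion concerns
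the Langlands-Vogan subquotient, which by definition contains the minimal
$K$-type $(|\xi|\oplus\mathbf 0,|\eta|\oplus\mathbf 0,+)$. The spherical case
for split groups is due to Barbasch (\cite{ba}).

What is new here is the proof. Adams, Ionov, Mason-Brown and Vogan (\cite{aimv})
have shown that all the Arthur packets of \cite{abv} are unitary, which implies
Theorem \ref{main}. They reduce to unipotent packets. For orthogonal groups,
these are treated by Barbasch, Ma, Sun and Zhu through theta lifting and
associated cycles (\cite{bmsz}). The work of M{\oe}glin and Renard on Arthur
packets of $SO(p,q)$ (\cite{mr}) builds on Arthur's endoscopic classification.
We use none of these results. Our inputs are the Langlands classification, the
standard bounds for matrix coefficients, and a theorem of Cowling, Haagerup and
Howe.

He's proof has two halves. The first constructs a unitary module $Q$ by
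integrating a unitary representation $\pi$ against a small representation $\cE$
of $SO(n,n)$. This is his quantum induction. We keep this construction, as well
as his induction on pairs of rows of a Young diagram, and we prove directly all
that we need. The second half shows that $Q$ is nonzero and contains the desired
representation. It uses Howe duality (\cite{ho}), the identification of $Q$ with
a composite of two theta lifts, Kudla's persistence principle (\cite{ku}), and
the explicit correspondences of M{\oe}glin, Adams-Barbasch and Paul
(\cite{mo}, \cite{ab}, \cite{pa}). This is where the hypothesis $(\xi,\eta,+)$
enters.

We replace the second half by one observation. The module $\cE$ is a space of
polynomials on the compact group $SO(n)$, and its restriction to a certain
subgroup $SO(2m+1)$ consists of \emph{all} polynomials. As a result, the
functions in $Q$, restricted to a smaller orthogonal group, fill out a whole
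unitarily induced representation. The precise statement, in the notation of
\S\ref{notation}, is as follows.

\begin{Main}\label{step}
Let $V$ be a quadratic space of dimension $N$. Let $0\le a<b$ be integers with
$a\equiv b\equiv N+1\pmod 2$, and let $d=\frac{a+b}2$. Let $\pi$ be an
irreducible unitary representation of $SO(V)$. Suppose that, for some
$c<\frac{a+1}2$, its $K$-finite matrix coefficients are bounded by multiples of
$\Xi(h)\exp(c\sum_i t_i(h))$. Then the representation
$|\det|^{\frac{a-b}4}\rtimes\pi$ of $G_d$ has a unitarizable submodule $Q$ such
that
$$\{\Phi|_{G_a}\mid \Phi\in Q\}=\triv_a\rtimes\pi .$$
\end{Main}

The existence of a unitarizable submodule is in \cite[Theorem A]{he}. The
displayed equality is the new point. It gives nonzero maps from $Q$ to standard
modules, so the Langlands parameters can be read off without computing any
$K$-type of $Q$. The restriction map is an elementary relative of the maps along
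a Witt tower in \cite{ku}.

Section 1 collects the facts on Langlands constituents and matrix coefficients.
In Section 2 we construct $\cE$ and prove positivity. In Section 3 we use a zeta
integral to map the degenerate principal series onto $|\det|^s\rtimes\pi$. Both
theorems are proved in Section 4.

\subsection{Notations}\label{notation}
Quadratic spaces are real and come with an orthogonal basis of vectors of square
$\pm1$. The basis determines a maximal compact subgroup of $SO(V)$, compatibly
with coordinate subspaces. The singular values of $g\in SO(V)$ are
$e^{\pm t_1},e^{\pm t_2},\dots$ and possibly some $1$'s, where
$t_1\ge t_2\ge\dots\ge0$. We write $t_i=t_i(g)$. Harish-Chandra's basic
spherical function is denoted by $\Xi$.

{\bf Submodules, quotients and induced representations are taken in the category
of Harish-Chandra modules. Groups act on functions by left translation.}
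Submodules and quotients of unitarizable Harish-Chandra modules are
unitarizable.

Let $\dim V=N$. Put $V_d=V\oplus\R^{d,d}$, $G_d=SO(V_d)$ and $H=G_0=SO(V)$, so
that $G_a\subset G_d$ for $a\le d$. Let $e_j,f_j$ be the positive and negative
basis vectors of $\R^{d,d}$, and let $Y$ be the span of the $e_j+f_j$. The
stabilizer of $Y$ in $G_d$ is $P_d=R_dH$, where $R_d$ is the product of $GL(Y)$
and the unipotent radical. Normalized induction from $P_d$ is written
$\tau\rtimes\pi$, and normalized induction for general linear groups is written
$\tau_1\times\tau_2$. The modular character of $P_d$ is $|\det|^{N+d-1}$. Thus
$|\det|^s\rtimes\pi$ consists of the $K$-finite functions on $G_d$ with
\begin{equation}\label{ind}
\Phi(grh)=|\det(r|_Y)|^{-s-\frac{N+d-1}2}\,\pi(h)^{-1}\Phi(g)
\qquad(r\in R_d,\ h\in H).
\end{equation}

{\bf Let $[\alpha,\beta]$ be the character $|\det|^{\frac{\alpha+\beta}2}$ of
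$GL(\beta-\alpha+1)$.} It is a submodule of
$|\cdot|^\alpha\times|\cdot|^{\alpha+1}\times\dots\times|\cdot|^\beta$. The
trivial character of $GL(a)$ is $\triv_a=[-\frac{a-1}2,\frac{a-1}2]$, and
$\triv_0\rtimes\pi=\pi$. We put $\|v\|_\infty=\max|v_i|$, which is $0$ if $v$ is
empty.

Every $K$-finite vector $w$ is fixed by a finite sum $\gamma$ of functions
$\dim(\mu)\,\overline{\tr\mu}$, with distinct $\mu\in\widehat K$. We call
$\gamma$ an {\bf idempotent for $w$}. In a unitary representation, $\gamma$ acts
as the orthogonal projection onto finitely many isotypic subspaces.

\section{Langlands Constituents and Matrix Coefficients}

\subsection{Langlands Constituents}\label{lc}
Let $G$ be a product of groups $GL(k)$ and $SO(V)$. We identify a positive
character $e^\nu$ of a Levi subgroup with a Euclidean vector $\nu$, using the
usual coordinates on a maximal split torus. A \emph{standard module with
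exponent $\nu$} is a representation $S=\Ind_{MU}^G(\sigma\otimes e^\nu)$, where
$\sigma$ is an irreducible tempered representation of the Levi subgroup $M$, and
$\nu$ has strictly negative inner product with every root of $U$. We use three
classical facts.
\begin{itemize}
\item[(L1)] $S$ has a unique irreducible submodule $\pi$. Every irreducible
$\pi$ arises in this way and determines $\nu$ up to the Weyl group. {\bf Put
$\ell(\pi)=\|\nu\|$}, the Euclidean length.
\item[(L2)] Every composition factor $\pi'$ of $S/\pi$ has
$\ell(\pi')<\ell(\pi)$.
\item[(L3)] No minimal $K$-type of $S$ occurs in $S/\pi$.
\end{itemize}
For (L1) and (L2), in their dual form, see \cite[IV.4.11 and IV.4.13]{bw}. The
inequality there is for the dominance order on dominant exponents, and it
implies the inequality of lengths. Fact (L3) is due to Vogan (\cite{v1},
\cite[\S6.6]{v2}). It is needed only for the last sentence of Theorem
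\ref{main}.

Now let $\nu$ be arbitrary. The composition factors of
$\Ind_{MU}^G(\sigma\otimes e^\nu)$ do not depend on $U$. Inducing $\sigma$ to
the centralizer of $\nu$ gives a finite sum of irreducible tempered
representations. Hence $\Ind_{MU}^G(\sigma\otimes e^\nu)$ has the same
composition factors as a direct sum of standard modules with exponent $\nu$. The
irreducible submodules of these standard modules are its \emph{Langlands
constituents}. By (L2), they have $\ell=\|\nu\|$, and all other composition
factors have smaller $\ell$. By (L3), a composition factor containing a minimal
$K$-type is a Langlands constituent. Embedding an irreducible representation
$\tau$ of $M$ in a standard module, we also get
\begin{equation}\label{length}
\ell(\Pi)\le\ell(\tau)\quad\text{for every composition factor $\Pi$ of }
\Ind_{MU}^G\tau .
\end{equation}
{\bf Let $\cL(\sigma,v)$ be the set of Langlands constituents of
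$I(\sigma,v)$.}

\begin{Lemma}\label{segment}
Let $w=(\alpha,\alpha+1,\dots,\beta)$ and $\Pi\in\cL(\sigma,(w,v))$. Then $\Pi$
is a composition factor of $[\alpha,\beta]\rtimes\tau$ for some
$\tau\in\cL(\sigma,v)$. If $\beta<-\|v\|_\infty$, then $\Pi$ is the unique
irreducible submodule of $[\alpha,\beta]\rtimes\tau$.
\end{Lemma}

\begin{proof}
By exactness of induction, $\Pi$ occurs in $\tau'\rtimes\tau$ for some
composition factors $\tau'$ of the standard module
$|\cdot|^\alpha\times\dots\times|\cdot|^\beta$ and $\tau$ of $I(\sigma,v)$. By
\eqref{length},
$$\|w\|^2+\|v\|^2=\ell(\Pi)^2\le\ell(\tau')^2+\ell(\tau)^2 .$$
Since $\ell(\tau')\le\|w\|$ and $\ell(\tau)\le\|v\|$, both are equalities. So
$\tau'=[\alpha,\beta]$ and $\tau\in\cL(\sigma,v)$.

Let $S$ be the standard module containing $\tau$. Its exponent is conjugate to
$v$. If $\beta<-\|v\|_\infty$, then
$|\cdot|^\alpha\times\dots\times|\cdot|^\beta\rtimes S$ is again standard, and
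it contains $[\alpha,\beta]\rtimes\tau$. Its exponent has length $\ell(\Pi)$, so
by (L2) its unique irreducible submodule is $\Pi$.
\end{proof}

\subsection{Decay of Matrix Coefficients}
{\bf A function on $SO(V)$ has decay $y$ if, for some $C$, it is bounded by}
$$C(1+t_1)^C\prod_i e^{-(y+1-i)t_i}.$$
This bound does not involve $N=\dim V$. So decay $y$ is preserved by restriction
to the special orthogonal group of a coordinate subspace.

The half sum of the positive restricted roots is $\rho=(\frac N2-i)_i$, and the
density of Haar measure in Cartan coordinates is $O(e^{2\rho(t)})$. This gives
the first of the following two facts.
\begin{itemize}
\item[(D1)] If $y+y'>N-2$, the product of two continuous functions of decay $y$
and $y'$ is integrable on $SO(V)$.
\item[(D2)] The function $\Xi$ has decay $\frac N2-1$. If $I(\sigma,v)$ is a
representation of $SO(V)$, the $K$-finite matrix coefficients of its
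subquotients have decay $\frac N2-1-\|v\|_\infty$.
\end{itemize}
Fact (D2) is the standard estimate \cite[Propositions 7.14 and 7.15]{kn}. The
coefficients are dominated by the spherical function with parameter $v$, and
this function is at most $\Xi\cdot\exp(\|v\|_\infty\sum t_i)$.

\section{Degenerate Principal Series: The Small Constituent and Positivity}

\subsection{The Compact Picture}
Let $n\ge1$, $\GG=SO(n,n)$ and $\KK=S(O(n)O(n))$. The maximal isotropic
subspaces of $\R^{n,n}$ are the graphs of the matrices $x\in O(n)$. Let $L$ be
the graph of the identity. Its $\GG$-orbit is $X=SO(n)$, and the elements of
$O(n,n)$ of determinant $-1$ move it out of $X$.

{\bf For $z\in\R$, let $F_z$ be the space of $\KK$-finite functions on $\GG$
such that $f(gr)=|\det(r|_L)|^{-z}f(g)$ whenever $rL=L$.} Restriction to $\KK$
identifies $F_z$ with the space of polynomials on $X$. In this picture
\begin{equation}\label{action}
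(gf)(x)=|\det(A+Bx)|^{-z}f\big((C+Dx)(A+Bx)^{-1}\big),\qquad
g^{-1}=\begin{pmatrix}A&B\\ C&D\end{pmatrix}.
\end{equation}
Let $\one_z\in F_z$ correspond to the constant $1$. Every $f\in F_z$ is bounded
on $\GG$ by a multiple of $\one_z$. Functions that transform with $z=n-1$ are
densities on $X$. So $\langle f,f'\rangle=\int_Xf\overline{f'}$ is a
$\GG$-invariant pairing between $F_z$ and $F_{n-1-z}$.

\subsection{The Small Constituent}
{\bf In the rest of this section, $0\le m<m'$ are integers and $n=m+m'+1$.} In
particular $n\ge2m+2$. The module $F_m$ is induced from the character $[-m',m]$
of $GL(n)$, so it lies in $I(\triv,(-m',\dots,m))$. Since $n-1-m'=m$, (D2) shows
that
\begin{equation}\label{decay}
g\mapsto\langle g\phi,f\rangle\ \text{ has decay }m
\qquad(\phi\in F_m,\ f\in F_{m'}).
\end{equation}

Let $\cP_\lambda$ be the space of matrix coefficients of the irreducible
representation of $SO(n)$ with highest weight $\lambda$. Let $\Lambda$ be the
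set of highest weights with $\lambda_i=0$ for $i>m$. {\bf Put}
$$\cE=\bigoplus_{\lambda\in\Lambda}\cP_\lambda\subset F_m .$$

\begin{Lemma}\label{restrict}
Every polynomial on $SO(2m+1)\subset SO(n)$ is the restriction of an element of
$\cE$.
\end{Lemma}

\begin{proof}
The group $SO(2m+1)$ has rank $m$. Its representation of highest weight
$(\lambda_1,\dots,\lambda_m)$ occurs in the representation of $SO(n)$ of highest
weight $(\lambda_1,\dots,\lambda_m,0,\dots,0)$. Take matrix coefficients.
\end{proof}

The next result is due to Johnson (\cite{jo}). We include a proof by the method
of Branson, \'Olafsson and {\O}rsted (\cite{boo}).

\begin{Proposition}\label{small}
The space $\cE$ is a submodule of $F_m$. It has the invariant inner product
$$(\phi,\psi)_\cE=\sum_{\lambda\in\Lambda}q_\lambda
\int_X\phi_\lambda\overline{\psi_\lambda},\qquad
q_\lambda=\prod_{i=1}^m\prod_{j=1}^{\lambda_i}\frac{m'+j-i}{m+j-i}>0,$$
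where $\phi_\lambda$ is the component of $\phi$ in $\cP_\lambda$.
\end{Proposition}

\begin{proof}
The last coordinate of each $\lambda\in\Lambda$ is $0$. So $\KK$ preserves each
$\cP_\lambda$, and it preserves the inner product. It remains to consider
$Z=\left(\begin{smallmatrix}0&B^t\\ B&0\end{smallmatrix}\right)$.

Give $X$ the metric $\frac12\tr(dx^t\,dx)$. Its nonnegative Laplacian $\Delta$
acts on $\cP_\lambda$ by $c_\lambda=\sum_i\lambda_i(\lambda_i+n-2i)$. The real
function $\omega(x)=\tr(B^tx)$ has gradient $B-xB^tx$, and
$\Delta\omega=(n-1)\omega$. Differentiating \eqref{action} gives
$$Z\phi=m\,\omega\phi-\nabla\omega\cdot\nabla\phi
=\big(m-\tfrac{n-1}2\big)\omega\phi
+\tfrac12\big(\Delta(\omega\phi)-\omega\Delta\phi\big).$$
Hence, for $\phi\in\cP_\lambda$,
\begin{equation}\label{ladder}
(Z\phi)_\mu=\big(m-\tfrac{n-1}2+\tfrac{c_\mu-c_\lambda}2\big)(\omega\phi)_\mu .
\end{equation}

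Let $\lambda\in\Lambda$. By the rule for tensoring with $\C^n$, the component
$(\omega\phi)_\mu$ vanishes unless $\mu=\lambda\pm\varepsilon_i$, where
$\varepsilon_i$ is a coordinate vector. A dominant weight of this form outside
$\Lambda$ is $\lambda+\varepsilon_{m+1}$, or $\lambda-\varepsilon_{m+1}$ when
$n=2m+2$. In both cases $c_\mu-c_\lambda=n-2m-1$, and \eqref{ladder} vanishes.
So $\cE$ is a submodule.

Now let $\lambda$ and $\mu=\lambda+\varepsilon_i$ lie in $\Lambda$, and put
$\kappa=\mu_i-i$. Then $c_\mu-c_\lambda=2\kappa+n-1$. For $\phi\in\cP_\lambda$
and $\psi\in\cP_\mu$, \eqref{ladder} gives
$$(Z\phi,\psi)_\cE+(\phi,Z\psi)_\cE
=\big(q_\mu(m+\kappa)-q_\lambda(m'+\kappa)\big)\int_X\omega\phi\overline\psi=0 .
\qedhere$$
\end{proof}

By Harish-Chandra's theorem, the completion of $\cE$ is a unitary representation
of $\GG$. Define a surjection $J:F_{m'}\to\cE$ by
$Jf=\sum_{\lambda\in\Lambda}q_\lambda^{-1}f_\lambda$. Then
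\begin{equation}\label{J}
(g\phi,Jf)_\cE=\langle g\phi,f\rangle
\qquad(g\in\GG,\ \phi\in\cE,\ f\in F_{m'}).
\end{equation}
Indeed, this holds for $g=1$, and $\KK$-finite matrix coefficients depend only
on the Harish-Chandra module. By \eqref{decay}, the $\KK$-finite matrix
coefficients of $\cE$ have decay $m$.

\subsection{Positivity}
We quote Theorems 1 and 2 of \cite{chh}, for a semisimple group $G'=SO(V')$ with
maximal compact subgroup $K'$.
\begin{itemize}
\item[(C1)] Let $\phi$ be a vector in a unitary representation, with
$(g\phi,\phi)\in L^{2+\epsilon}(G')$ for all $\epsilon>0$. Then the
representation generated by $\phi$ is weakly contained in $L^2(G')$. Thus
$(g\phi,\phi)$ is a locally uniform limit of functions $(g\xi_j,\xi_j)$ with
$\xi_j\in C_c(G',\C^{n_j})$.
\item[(C2)] If $\xi$ is a $K'$-finite vector in a multiple of $L^2(G')$, then
$$|(g\xi,\xi)|\le\dim(\operatorname{span}K'\xi)\,\|\xi\|^2\,\Xi(g).$$
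\end{itemize}
The form in the next proposition is of the kind introduced by Li (\cite{li}).
The argument for its positivity is He's (\cite[\S4]{he}; see also \cite{hls} and
\cite{bmsz}).

\begin{Proposition}\label{positive}
Let $H\subset\GG$ be the special orthogonal group of a coordinate subspace of
dimension $N\le2m+1$. Let $u$ be a vector in a unitary representation $\pi$ of
$H$, such that $(\pi(h)u,u)$ has decay $y>N-2-m$. Then
$$(\phi,\psi)_\pi=\int_H(h\phi,\psi)_\cE\,(\pi(h)u,u)\,dh$$
is a positive semidefinite Hermitian form on $\cE$.
\end{Proposition}

\begin{proof}
The integral converges by (D1). If $m=0$, then $H$ is trivial, so let $m\ge1$.
Enlarge the coordinate subspace to one of dimension $2m+2$, with special
orthogonal group $G'$. For $G'$ we have $\rho=(m,m-1,\dots)$. So on $G'$ a
function of decay $m$ lies in every $L^{2+\epsilon}$, and $\Xi$ has decay $m$.

Apply (C1) to $\phi\in\cE$. Let $\gamma$ be an idempotent for $\phi$ on $K'$,
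and replace each $\xi_j$ by $\gamma\xi_j$. This preserves compact support and
the locally uniform convergence. In particular the norms $\|\xi_j\|$ are
bounded. By (C2), $|(g\xi_j,\xi_j)|\le C\,\Xi(g)$ with $C$ independent of $j$.
Since $\xi_j$ has compact support, Fubini's theorem gives
$$\int_H(h\xi_j,\xi_j)(\pi(h)u,u)\,dh=\int_{H\backslash G'}
\Big\|\int_H\xi_j(hg)\otimes\pi(h)^{-1}u\,dh\Big\|^2dg\ \ge0 .$$
By (D1) and dominated convergence, the left side tends to $(\phi,\phi)_\pi$.
\end{proof}

\section{The Zeta Integral: Surjectivity and Unfolding}

{\bf In this section, $\dim V=N$, $H=SO(V)$, $d\ge0$ is arbitrary, and
$n=N+d\ge1$.} Let $K$ and $K_H$ be the maximal compact subgroups of $G_d$ and
$H$. We use the doubling integral of Piatetski-Shapiro and Rallis (\cite{psr})
for two groups of different sizes, as in \cite[\S5]{he}. Global analogues appear
in \cite{gs}.

\subsection{The Open Orbit}
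Let $V^-$ be $V$ with the opposite form. Identify $V_d\oplus V^-$ with
$\R^{n,n}$ by ordering the bases so that the coordinates of $V\oplus V^-$ come
first and
$$L=\{(w,w)\mid w\in V\}\oplus Y .$$
We regard $H\subset G_d$ as subgroups of $\GG$. For $h\in H$, let $h^-\in\GG$ be
the same transformation acting on $V^-$. It commutes with $G_d$.

The stabilizer of $L$ in $G_d$ is $R_d$, and $hh^-$ acts on $L$ with determinant
$1$. So for $f\in F_z$, $g\in G_d$, $r\in R_d$ and $h\in H$,
\begin{equation}\label{equiv}
f(gr)=|\det(r|_Y)|^{-z}f(g),\qquad (h^-f)(g)=f(gh).
\end{equation}
In particular $\one_z|_H$ is $K_H$-bi-invariant. Evaluating \eqref{action} on
the split torus gives $\one_z(h)=\prod_i(\cosh t_i)^{-z}$. Therefore {\bf $f|_H$
has decay $z$ for every $f\in F_z$.}

\begin{Lemma}\label{orbit}
The orbit $G_dL$ is open and of full measure in $X$. For a suitable Haar measure
on $H$, every continuous density $F$ on $X$ satisfies
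$$\int_XF=\int_K\int_HF(kh)\,dh\,dk .$$
\end{Lemma}

\begin{proof}
The set $\{L'\in X\mid L'\cap V^-=0\}$ is Zariski open, is $G_d$-stable, and
contains $L$. Let $L'$ belong to it. The projection of $L'$ to $V^-$ has
orthogonal complement $L'\cap V^-=0$, so it is all of $V^-$. Hence
$L'=\{(sw,w)\mid w\in V\}\oplus Y'$, where $s:V\to V_d$ is an isometric
embedding and $Y'\subset V_d$ is an isotropic $d$-plane orthogonal to $sV$. By
Witt's theorem, $L'=gL$ for some $g\in O(V_d)$, and $\det g=1$ because
$L'\in X$. This proves the first assertion.

By \eqref{equiv} with $z=n-1$, the function $g\mapsto\int_HF(gh)\,dh$ is a
density on $G_d/P_d$. So both sides of the formula are $G_d$-invariant positive
integrals of densities on the homogeneous space $G_dL$. They are therefore
proportional.
\end{proof}

\subsection{The Map $T$}
{\bf Let $\pi$ be an irreducible unitary representation of $H$ whose
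$K_H$-finite matrix coefficients have decay $y$. Fix a $K_H$-finite vector
$u\ne0$.} Let $z>N-2-y$ and $f\in F_z$. Define a $K_H$-finite vector $\zeta(f)$
by
\begin{equation}\label{zeta}
(\zeta(f),w)=\int_Hf(h)\,(\pi(h)u,w)\,dh\qquad(w\text{ $K_H$-finite}).
\end{equation}
The integral converges absolutely by (D1). If $\gamma$ is an idempotent for $f$
on $K_H$, the integral is unchanged when $w$ is replaced by $\pi(\gamma)w$.
Since $\pi(\gamma)$ has finite rank, $\zeta(f)$ exists and is unique. {\bf Put}
$$(Tf)(k)=\zeta(k^{-1}f)\qquad(k\in K).$$
We identify elements of an induced representation with their restrictions to
$K$.

\begin{Proposition}\label{onto}
$T$ is a $(\mathfrak g_d,K)$-homomorphism from $F_z$ onto
$|\det|^{z-\frac{n-1}2}\rtimes\pi$.
\end{Proposition}

\begin{proof}
A change of variable shows that $\zeta$ commutes with $K_H$. It commutes with
$\mathfrak h$ by integration by parts. This is valid because the integrand in
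\eqref{zeta} and its derivative under left translation are both integrable. By
\eqref{equiv}, $(Zf)|_H=z\tr(Z|_Y)\,f|_H$ for $Z\in\operatorname{Lie}(R_d)$, and
$K\cap R_d$ does not change $f|_H$. Comparing with \eqref{ind}, we see that $Tf$
lies in the stated module and that
$$T(Zf)(1)=(ZTf)(1)\qquad(Z\in\operatorname{Lie}(P_d)).$$
Since $T$ commutes with $K$ and
$\mathfrak g_d=\mathfrak k+\operatorname{Lie}(P_d)$, this holds for all
$Z\in\mathfrak g_d$. Translating by $K$ gives $TZ=ZT$.

The target is admissible. So to prove surjectivity, it suffices to show that an
element $\Phi$ orthogonal to $T(F_z)$ in $L^2(K)$ is zero. Put
$\theta(k,h)=(\pi(h)u,\Phi(k))$. By \eqref{ind}, this continuous function
depends only on the point $khL\in X$. The measure
$\theta(k,h)\one_z(h)\,dh\,dk$ is finite by (D1), because the values of
$\Phi|_K$ span a finite-dimensional space of $K_H$-finite vectors. The
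orthogonality says that the image of this measure on $X$ annihilates all
polynomials. By the Stone-Weierstrass theorem the image is zero, and so
$\theta=0$. Since $u$ is cyclic, $\Phi=0$.
\end{proof}

\begin{Proposition}\label{unfold}
Suppose that $n=m+m'+1$, with integers $0\le m<m'$ and $m>N-2-y$. Then for
$\phi\in F_m$ and $f\in F_{m'}$,
$$\int_H\langle h^-\phi,f\rangle\,(\pi(h)u,u)\,dh
=\int_K\big(T\phi(k),Tf(k)\big)\,dk .$$
\end{Proposition}

\begin{proof}
By Lemma \ref{orbit} and \eqref{equiv},
$\langle h^-\phi,f\rangle=\int_K\int_H\phi(kh_2h)\overline{f(kh_2)}\,dh_2\,dk$.
With $h_1=h_2h$, the left side becomes
\begin{equation}\label{triple}
\int_K\int_{H\times H}\phi(kh_1)\overline{f(kh_2)}\,
(\pi(h_1)u,\pi(h_2)u)\,dh_1\,dh_2\,dk .
\end{equation}
To justify this, bound $\phi$ and $f$ by multiples of $\one_m$ and $\one_{m'}$.
By the same computation, the inner integral of absolute values is bounded,
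uniformly in $k$, by a multiple of
$\int_H\langle h^-\one_m,\one_{m'}\rangle\,|(\pi(h)u,u)|\,dh$. This is finite by
\eqref{decay} and (D1).

Fix $k$, and let $\gamma$ be an idempotent for $k^{-1}\phi$ on $K_H$. The inner
integral in \eqref{triple} is unchanged if $\pi(h_1)u$ is replaced by the
$K_H$-finite vector $\pi(\gamma)\pi(h_1)u$. Now apply \eqref{zeta}, first in
$h_2$ and then in $h_1$. The result is $(T\phi(k),\pi(\gamma)Tf(k))$. This
equals $(T\phi(k),Tf(k))$, because $\pi(\gamma)$ fixes $T\phi(k)$.
\end{proof}

\section{Unitarity of the Langlands Constituents}

\subsection{Restriction to the Unitary Axis}

\begin{proof}[Proof of Theorem \ref{step}]
Put
$$m=\frac{N+a-1}2,\qquad m'=\frac{N+b-1}2,\qquad n=N+d=m+m'+1 .$$
Then $0\le m<m'$ are integers and $N\le 2m+1$. The coefficients of $\pi$ have
decay $y=\frac N2-1-c>N-2-m$. So $T$ is defined on both $F_m$ and $F_{m'}$. Let
$$Q=T(\cE)\subset|\det|^{\frac{a-b}4}\rtimes\pi .$$

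\emph{Unitarity.} Apply Proposition \ref{positive} to $SO(V^-)\cong H$. We
obtain a positive semidefinite form $(\ ,\ )_\pi$ on $\cE$. It is
$(\mathfrak g_d,K)$-invariant, since $G_d$ commutes with $SO(V^-)$. By \eqref{J}
and Proposition \ref{unfold},
$$(\phi,Jf)_\pi=\int_K\big(T\phi(k),Tf(k)\big)\,dk
\qquad(\phi\in\cE,\ f\in F_{m'}).$$
As $f$ varies, $Jf$ runs through $\cE$. By Proposition \ref{onto}, $Tf$ runs
through $|\det|^{\frac{b-a}4}\rtimes\pi$, which on $K$ is the same space of
functions as $|\det|^{\frac{a-b}4}\rtimes\pi$. So the radical of $(\ ,\ )_\pi$
is exactly $\cE\cap\ker T$, and the form descends to an invariant inner product
on $Q$.

\emph{Restriction.} Apply Section 3 again, with $a$ in place of $d$, and with
the same $u$ and the same measure in \eqref{zeta}. The role of $n$ is now played
by $N+a=2m+1$. Write $F_m^a$ and $T^a$ for the resulting space and map.
Proposition \ref{onto} gives
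$$T^a(F_m^a)=|\det|^0\rtimes\pi=\triv_a\rtimes\pi .$$
Restricting $\phi\in F_m$ to $SO(V_a\oplus V^-)$ gives an element $\phi^a$ of
$F_m^a$. In the compact picture this is the restriction of a polynomial from
$SO(n)$ to $SO(2m+1)$. So, by Lemma \ref{restrict}, $\phi\mapsto\phi^a$ maps
$\cE$ onto $F^a_m$.

For $k\in K\cap G_a$, the vectors $T\phi(k)$ and $T^a\phi^a(k)$ are defined by
the same integral. Both $T\phi$ and $T^a\phi^a$ transform under
$P_a\subset P_d$ by $|\det|^{-m}\otimes\pi^{-1}$. Hence
$(T\phi)|_{G_a}=T^a\phi^a$, and the restrictions of the elements of $Q$ fill out
$\triv_a\rtimes\pi$.
\end{proof}

\begin{Corollary}\label{sub}
Keep the hypotheses of Theorem \ref{step}, and let
$\chi=[-\frac{b-1}2,-\frac{a+1}2]$. For every composition factor $\tau$ of
$\triv_a\rtimes\pi$, the module $\chi\rtimes\tau$ has a nonzero unitarizable
submodule.
\end{Corollary}

\begin{proof}
The character $|\det|^{\frac{a-b}4}=[-\frac{b-1}2,\frac{a-1}2]$ is a submodule
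of $\chi\times\triv_a$. By induction in stages,
$$Q\subset\chi\rtimes(\triv_a\rtimes\pi),$$
where the outer induction is from the stabilizer of the span of the $e_j+f_j$
with $j>a$. In this realization, the value of $\Phi\in Q$ at the identity is
$\Phi|_{G_a}$. Since $\triv_a\rtimes\pi$ is unitary, it has a projection onto
$\tau$. The induced map $Q\to\chi\rtimes\tau$ is nonzero, because by Theorem
\ref{step} its composite with evaluation at the identity is onto $\tau$. Its
image is a quotient of $Q$, hence unitarizable.
\end{proof}

\subsection{Arthur's Parameters: Types $B$ and $D$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbf D$ be the partition of $2d$ given by the dimensions of the
irreducible $\mathfrak{sl}(2,\C)$-summands of $\C^{2d}$. The partitions that
occur are those in which every part congruent to $p+q$ modulo $2$ has even
multiplicity (\cite[\S5.1]{cm}). The multiset $\{\pm v_i\}$ is the union, over
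the parts $a$ of $\mathbf D$, of the strings
$$w_a=\big(-\tfrac{a-1}2,-\tfrac{a-3}2,\dots,\tfrac{a-1}2\big).$$
This determines $v$ up to permutations and sign changes. Each such change
$v\mapsto\tilde v$ is induced by an element of $O(d,d)\subset O(p,q)$ that
centralizes $SO(p-d,q-d)$. Conjugation by this element carries $\cL(\sigma,v)$
to $\cL(\sigma,\tilde v)$ and preserves unitarity. So we may permute the $v_i$
and change their signs freely.

Fix $\sigma$, and use induction on $d$. If $d=0$, the only constituent is
$\sigma$, which is unitary. Let $d>0$ and $\Pi\in\cL(\sigma,v)$.

Suppose first that some part $a$ is repeated. We may take $v=(w_a,v')$, where
$v'$ belongs to $\mathbf D$ with two copies of $a$ removed. By Lemma
\ref{segment}, $\Pi$ occurs in $\triv_a\rtimes\pi$ for some
$\pi\in\cL(\sigma,v')$. By induction $\pi$ is unitary, and hence so is $\Pi$.

Suppose now that the parts are distinct. Then they are all congruent to $p+q+1$
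modulo $2$. Let $b>a$ be the two largest parts. If there is only one part
$b=2d$, put $a=0$, which has the same parity. We may take
$$v=\big(-\tfrac{b-1}2,\dots,-\tfrac{a+1}2,\ w_a,\ v'\big),$$
where $v'$ belongs to $\mathbf D$ with $a$ and $b$ removed. Then
$\|(w_a,v')\|_\infty<\frac{a+1}2$. Put $\chi=[-\frac{b-1}2,-\frac{a+1}2]$. Two
applications of Lemma \ref{segment} give $\tau\in\cL(\sigma,(w_a,v'))$ and
$\pi\in\cL(\sigma,v')$ such that
\begin{enumerate}
\item $\Pi$ is the unique irreducible submodule of $\chi\rtimes\tau$;
\item $\tau$ is a composition factor of $\triv_a\rtimes\pi$.
\end{enumerate}
By induction, $\pi$ is unitary. It is a representation of a group $SO(V)$ with
$\dim V\equiv p+q\pmod2$. By the estimate behind (D2), it satisfies the growth
condition of Theorem \ref{step} with $c=\|v'\|_\infty$. By Corollary \ref{sub},
$\chi\rtimes\tau$ has a nonzero unitarizable submodule. This submodule contains
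$\Pi$ by (1). So $\Pi$ is unitary.

The last sentence of the theorem follows from (L3), as noted in \S\ref{lc}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ab} J. Adams and D. Barbasch, \emph{Genuine representations of the
metaplectic group}, Compositio Math. 113 (1998).
\bibitem{abv} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands
Classification and Irreducible Characters for Real Reductive Groups},
Birkh\"auser, 1992.
\bibitem{aimv} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, \emph{The
unitarity of Arthur packets for real reductive groups}, arXiv:2606.01609.
\bibitem{ar} J. Arthur, \emph{Unipotent automorphic representations:
conjectures}, Ast\'erisque 171--172 (1989).
\bibitem{ba} D. Barbasch, \emph{Unitary spherical spectrum for split classical
groups}, arXiv:math/0609828.
\bibitem{bmsz} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special
unipotent representations of real classical groups: construction and unitarity},
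arXiv:1712.05552.
\bibitem{bw} A. Borel and N. Wallach, \emph{Continuous Cohomology, Discrete
Subgroups, and Representations of Reductive Groups}, 2nd ed., Amer. Math. Soc.,
2000.
\bibitem{boo} T. Branson, G. \'Olafsson and B. {\O}rsted, \emph{Spectrum
generating operators and intertwining operators for representations induced from
a maximal parabolic subgroup}, J. Funct. Anal. 135 (1996).
\bibitem{cm} D. Collingwood and W. McGovern, \emph{Nilpotent Orbits in
Semisimple Lie Algebras}, Van Nostrand Reinhold, 1993.
\bibitem{chh} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix
coefficients}, J. Reine Angew. Math. 387 (1988).
\bibitem{psr} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit
Constructions of Automorphic $L$-Functions}, Part A, Lecture Notes in Math.
1254, Springer, 1987.
\bibitem{gs} D. Ginzburg and D. Soudry, \emph{Integrals derived from the
doubling method}, arXiv:1810.08913.
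\bibitem{hls} M. Harris, J.-S. Li and B. Sun, \emph{Theta correspondences for
close unitary groups}, in Arithmetic Geometry and Automorphic Forms,
International Press, 2011.
\bibitem{he} H. He, \emph{Certain unitary Langlands-Vogan parameters for special
orthogonal groups}, arXiv:1101.0441.
\bibitem{ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer.
Math. Soc. 2 (1989).
\bibitem{jo} K. Johnson, \emph{Degenerate principal series and compact groups},
Math. Ann. 287 (1990).
\bibitem{kn} A. Knapp, \emph{Representation Theory of Semisimple Groups},
Princeton Univ. Press, 1986.
\bibitem{ku} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math.
83 (1986).
\bibitem{li} J.-S. Li, \emph{Singular unitary representations of classical
groups}, Invent. Math. 97 (1989).
\bibitem{mo} C. M{\oe}glin, \emph{Correspondance de Howe pour les paires
r\'eductives duales: quelques calculs dans le cas archim\'edien}, J. Funct.
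Anal. 85 (1989).
\bibitem{mr} C. M{\oe}glin and D. Renard, \emph{Sur les paquets d'Arthur des
groupes classiques et unitaires non quasi-d\'eploy\'es}, arXiv:1803.07662.
\bibitem{pa} A. Paul, \emph{On the Howe correspondence for symplectic-orthogonal
groups}, J. Funct. Anal. 228 (2005).
\bibitem{v1} D. Vogan, \emph{The algebraic structure of the representation of
semisimple Lie groups I}, Ann. of Math. 109 (1979).
\bibitem{v2} D. Vogan, \emph{Representations of Real Reductive Lie Groups},
Birkh\"auser, 1981.
\end{thebibliography}
\end{document}
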